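\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amssymb,hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\Hom}{\operatorname{Hom}}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The vector field problem]{Decidable and undecidable cases of the vector field problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The vector field problem asks whether a closed smooth $n$-manifold carries $k$ everywhere linearly independent vector fields. We determine all the pairs $(n,k)$ for which an algorithm can answer it. The problem is undecidable if $n-k$ is even and $n/2<k<n$, and it is decidable in every other case. We also give the complete answer for simply-connected manifolds.

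In particular, the span of a closed $n$-manifold is computable if and only if $n\le 4$, although in each dimension it can be computed with an error of at most one. It is not computable even within a single homotopy type of simply-connected $6$-manifolds.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected smooth manifold of dimension $n$. The largest number of vector fields on $M$ that are linearly independent at every point is called the span of $M$, and the classical vector field problem is to determine it. Hopf \cite{Hop27} proved that $\spn(M)\ge 1$ exactly when the Euler characteristic vanishes, and Adams \cite{Ada62} computed the span of the spheres. For general manifolds, the aim has been to express the condition $\spn(M)\ge k$ through algebraic invariants that can be calculated. This programme was laid out by Thomas \cite{Tho69}. It has been pursued for small $n$ \cite{Tho68}, for small $k$ \cite{AtiDup72} and, by means of normal bordism, for $k<n/2$ \cite{Kos81}. Beyond that range, most of what is known concerns particular families of manifolds; see the survey \cite{KorZve94}.

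We study how far such a programme can go. Smooth manifolds admit finite descriptions (see Remark \ref{rem:codes}), so the following makes sense.

\begin{question}\label{q:main}(Algorithmic vector field problem)
Let $1\le k\le n$. Is there an algorithm that takes a closed connected smooth $n$-manifold $M$ and decides whether $\spn(M)\ge k$?
\end{question}

We answer Question \ref{q:main} for all $n$ and $k$. The answer depends on the rank $n-k$ of the complementary bundle.

\begin{theorem}\label{thm:main}
Let $1\le k\le n$ and $r=n-k$. The condition $\spn(M)\ge k$ is
\begin{enumerate}
\item undecidable for closed connected $n$-manifolds if and only if $r$ is even and $0<2r<n$;
\item undecidable for closed simply-connected $n$-manifolds if and only if $r$ is even and $0<2r<n-1$.
\end{enumerate}
\end{theorem}

The negative half follows from the unsolvability of Hilbert's tenth problem \cite{Mat93}, because every Diophantine equation can be realised as a vector field problem:

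\begin{theorem}\label{thm:undecidable}
Let $r$ be even and $0<2r<n$. From a polynomial $P$ with integer coefficients one can compute a closed connected orientable $n$-manifold $M_P$, simply-connected if $n>2r+1$, such that $\spn(M_P)\ge n-r$ if and only if $P$ has an integer zero.
\end{theorem}

Two ideas in the proof come from earlier work. \v Cadek, Kr\v c\'al, Matou\v sek, Vok\v r\'{\i}nek and Wagner \cite{CKMVW14} encoded systems of quadratic equations in cells attached by Whitehead products. Manin and Weinberger \cite{ManWei}, whose paper is the closest to ours, turned the relation $e^2=p_{r/2}$ between the Euler and Pontryagin classes of a bundle of even rank $r$ into a source of undecidability. They applied it to normal bundles, and showed that immersibility in even codimension $r$ is undecidable for manifolds of dimension at least about $4r$. Here we need control of the unstable tangent bundle of a closed manifold, down to dimension $2r+1$, where a $2r$-dimensional complex cannot be thickened by general position. We obtain it by assembling the complex out of almost parallelisable $2r$-manifolds.

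\smallskip

The positive half of Theorem \ref{thm:main} says that the equation $e^2=p_{r/2}$ is the only difficulty. We write $b_i$ for the $i$-th rational Betti number.

\begin{theorem}\label{thm:decidable}
Let $1\le k\le n$ and $r=n-k$. If $r$ is odd, the condition $\spn(M)\ge k$ is decidable for all closed connected $n$-manifolds. If $r$ is even, it is decidable for those with $b_{2r}(M)\le 1$.
\end{theorem}

Neither orientability nor any condition on the fundamental group is assumed. Algorithms for lifting problems whose fibre is, in a suitable fibrewise sense, a rational H-space were given in \cite{ManWei,Man23}, and the case of odd $r$ is of that kind. We use instead an approximation by fibrations with finite homotopy groups, in the spirit of Sullivan's profinite completion \cite{Sul74}, followed by a finite enumeration as in Brown \cite{Bro57}. This treats all cases at once, including the critical one $n=2r$, where a quadratic equation remains to be solved.

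Two consequences for the span itself are the following.

\begin{corollary}\label{cor:span}
The span of closed connected $n$-manifolds is computable if and only if $n\le 4$. That of closed simply-connected $n$-manifolds is computable if and only if $n\le 5$. For every $n$, there is an algorithm that computes from $M$ an integer $k_0$ with $\spn(M)\in\{k_0,k_0+1\}$.
\end{corollary}

\begin{corollary}\label{cor:homotopy}
There is a closed simply-connected parallelisable $6$-manifold $L$ such that the condition $\spn(M)\ge 4$ is undecidable for smooth closed manifolds $M$ homotopy equivalent to $L$.
\end{corollary}

\emph{Outline of the paper.} Section \ref{sec:bundles} translates Diophantine equations into vector bundles over finite complexes. In Section \ref{sec:manifolds} these bundles are made into tangent bundles, which proves Theorem \ref{thm:undecidable}. Section \ref{sec:decidable} contains the proof of Theorem \ref{thm:decidable}, followed by those of Theorem \ref{thm:main} and the corollaries. In Section \ref{sec:example} we work out a family of $6$-manifolds whose span is governed by the negative Pell equation.

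\smallskip
Our references are \cite{MilSta74} for characteristic classes and \cite{GoeJar99} for simplicial sets and Postnikov towers. Homology and cohomology have integer coefficients unless stated otherwise, and $0\in\N$. We often use that stably isomorphic bundles of rank $n$ over a complex of dimension less than $n$ are isomorphic.

\section{Undecidability for vector bundles over finite complexes}\label{sec:bundles}

In this section and the next, $r$ is even and $0<2r<n$. We attach a vector bundle to a system of quadratic equations, following the pattern of \cite{CKMVW14,ManWei}.

\subsection{Construction of the bundles}
Two auxiliary objects, depending only on $r$, are fixed once and for all.

The first is a closed oriented $(r-1)$-connected smooth $2r$-manifold $Y$ that is parallelisable away from a point and has non-zero signature. For $r=2$ we take a K3 surface. For $r\ge4$ such a manifold is obtained by capping off a suitable boundary connected sum of $E_8$-plumbings \cite{KerMil63}. The Pontryagin classes of $Y$ below the top degree vanish. By the signature theorem, we can therefore orient $Y$ so that
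\[
\mu=\langle p_{r/2}(Y),[Y]\rangle>0.
\]
The bundle $TY$ is stably the pullback, along a map $Y\to S^{2r}$ of degree one, of a bundle $\beta$ of rank $n$. Thus $\langle p_{r/2}(\beta),[S^{2r}]\rangle=\mu$.

The second object is a bundle over $S^r$.

\begin{lemma}\label{lem:theta}
There is a map $\theta\colon S^r\to BSO(r)$ that induces zero on $\pi_{2r-1}$ and classifies a stably trivial bundle with Euler number $\lambda>0$.
\end{lemma}

\begin{proof}
The rational homotopy of $BSO(r)$ lies in even degrees, so $\pi_{2r-1}BSO(r)$ has finite order $d$. Let $\tau\in\pi_rBSO(r)$ classify $TS^r$. For $\alpha\in\pi_{2r-1}(S^r)$ with Hopf invariant $H(\alpha)$, the distributive law \cite[Chapter XI, \S 8]{Whi78} gives
\[
(l\tau)\circ\alpha=l(\tau\circ\alpha)\pm\tbinom{l}{2}H(\alpha)[\tau,\tau].
\]
Both terms vanish for $l=2d$. We take $\theta=2d\tau$, whose Euler number is $4d$.
\end{proof}

\begin{definition}\label{def:datum}
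A \emph{datum} $\D=(q_1,\dots,q_m;c_1,\dots,c_m)$, with $m\ge1$, consists of numbers $c_j\in\N$ and quadratic forms
\[
q_j(x)=\sum_{i,l=1}^s a^j_{il}x_ix_l,\qquad a^j_{il}\in\Z.
\]
We associate to $\D$ the following objects.
\begin{enumerate}
\item The complex $K_\D$ is obtained from a wedge of $r$-spheres $\iota_1,\dots,\iota_s$ by attaching $2r$-cells $\sigma_1,\dots,\sigma_m$, where $\sigma_j$ is attached along $\sum_{i,l}a^j_{il}[\iota_i,\iota_l]$.
\item The bundle $\eta_\D$ is the pullback of $\beta$ along the map $K_\D\to S^{2r}$ that collapses the $r$-skeleton and has degree $c_j$ on $\sigma_j$.
\end{enumerate}
\end{definition}

We identify both $H_r(K_\D)$ and $H^r(K_\D)$ with $\Z^s$. The Whitehead product is the attaching map of the top cell of $S^r\times S^r$. Hence, for $x\in H^r(K_\D)$,
\begin{equation}\label{eq:K}
\langle x^2,\sigma_j\rangle=2q_j(x),\qquad \langle p_{r/2}(\eta_\D),\sigma_j\rangle=\mu c_j.
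\end{equation}

\subsection{Properties of the bundles from Definition \ref{def:datum}}

\begin{lemma}\label{lem:stable}
Let $\xi$ and $\xi'$ be vector bundles over $K_\D$ that are stably trivial on the $r$-skeleton. If $p_{r/2}(\xi)=p_{r/2}(\xi')$, then they are stably isomorphic.
\end{lemma}

\begin{proof}
Both stable classes are pulled back from the quotient of $K_\D$ by its $r$-skeleton. This quotient is a wedge of $2r$-spheres, and the quotient map is an isomorphism on $H^{2r}$. Since $4$ divides $2r$, the group $\widetilde{KO}(S^{2r})$ is infinite cyclic and $p_{r/2}$ is injective on it.
\end{proof}

\begin{proposition}\label{prop:sections}
Suppose that some $x\in\Z^s$ satisfies $2\lambda^2q_j(x)=\mu c_j$ for all $j$. Then $\eta_\D$ has $n-r$ linearly independent sections.
\end{proposition}

\begin{proof}
Map the $r$-skeleton of $K_\D$ to $S^r$ with degree $x_i$ on $\iota_i$, and compose with $\theta$. By Lemma \ref{lem:theta}, the composite extends over every $\sigma_j$. We obtain an oriented bundle $\xi$ of rank $r$ over $K_\D$ that is stably trivial on the $r$-skeleton and has Euler class $\lambda x$. By \eqref{eq:K},
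\[
p_{r/2}(\xi)=e(\xi)^2=\lambda^2x^2=p_{r/2}(\eta_\D).
\]
Lemma \ref{lem:stable} shows that $\eta_\D$ and $\xi\oplus\R^{n-r}$ are stably isomorphic. As $\dim K_\D<n$, they are isomorphic.
\end{proof}

In the opposite direction, an Euler class will only provide a solution with coordinates in $\lambda^{-1}\Z$. We therefore need systems for which this makes no difference.

\begin{lemma}\label{lem:system}
From $P\in\Z[t,z_1,\dots,z_l]$ one can compute integral quadratic forms $q_1,\dots,q_m$ with the following property. For $t\in\N$ put $(b_1,\dots,b_m)=(1,t,0,\dots,0)$. Then the following are equivalent:
\begin{enumerate}
\item $P(t,z)=0$ has an integer solution $z$;
\item the system $q_j(x)=b_j$ has an integer solution;
\item the system $q_j(y)=\lambda^2b_j$ has an integer solution.
\end{enumerate}
\end{lemma}

\begin{proof}
Introduce a variable $x_1$ for $t$, and a variable for each intermediate result in the evaluation of $P$. The equation $P=0$ becomes a system of equations of the forms $u=vw$, $u=v+w$, $u=\pm1$ and $u=0$. For each variable $u=u_0$ of this system, add new variables $u_1,\dots,u_\lambda$ and the equations $u_{i+1}=u_i^2$.

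Using one more variable $x_0$, make all these equations homogeneous of degree two, and write them as $q_j=0$ for $3\le j\le m$. Finally, put $q_1=x_0^2$ and $q_2=x_0x_1$.

Setting $x_0=1$ shows that (1) implies (2), and setting $y=\lambda x$ shows that (2) implies (3). Let $y$ be as in (3). For a suitable sign, $x=\pm y/\lambda$ is a rational solution of the system in (2) with $x_0=1$ and $x_1=t$. Each original variable $u$ satisfies
\[
u^{2^\lambda}=u_\lambda\in\lambda^{-1}\Z.
\]
As $2^{2^\lambda}>\lambda$, the denominator of $u$ is $1$. This gives (1).
\end{proof}

\section{Undecidability for closed manifolds}\label{sec:manifolds}

We first make precise how a manifold is given to an algorithm.

\begin{remark}\label{rem:codes}
A \emph{code} is a formula with rational coefficients that defines a compact connected semialgebraic $C^1$ submanifold of a Euclidean space. Such a submanifold has a smooth structure, unique up to diffeomorphism. Every closed connected smooth manifold has a code, by the Nash--Tognoli theorem over $\Q$ \cite{GhiSav}.

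Fix a triangulation $\G$ of the Grassmannian of $n$-planes in $\R^{2n+2}$, with ordered vertices. It classifies bundles of rank $n$ over complexes of dimension at most $n$. By quantifier elimination and effective triangulation \cite{BPR06}, together with simplicial approximation of the Gauss map, we have:
\begin{enumerate}
\item the codes of $n$-manifolds can be enumerated;
\item from a code of $M$ one can compute an ordered triangulation of $M$ and a simplicial map $M\to\G$ that classifies $TM$.
\end{enumerate}
Our proofs apply to any encoding of all closed connected manifolds with these two properties.
\end{remark}

The next definition lists what we need from a manifold.

\begin{definition}\label{def:realises}
A closed connected $n$-manifold $M$ \emph{realises} the datum $\D$ if:
\begin{enumerate}
\item there is a map $f\colon M\to K_\D$ with $TM\cong f^*\eta_\D$;
\item there are classes $z_1,\dots,z_m\in H_{2r}(M)$ and a homomorphism $\rho\colon H^r(M)\to\Z^s$ such that, for all $j$ and all $e\in H^r(M)$,
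\[
\langle e^2,z_j\rangle=2q_j(\rho(e)),\qquad \langle p_{r/2}(M),z_j\rangle=\mu c_j.
\]
\end{enumerate}
\end{definition}

Since $K_\D$ is simply-connected, condition (1) implies that $M$ is orientable. The bulk of this section is the proof of the following result.

\begin{theorem}\label{thm:realisation}
Every datum is realised by a closed connected $n$-manifold, which can be taken simply-connected if $n>2r+1$.
\end{theorem}

\subsection{Construction of the manifolds in Theorem \ref{thm:realisation}}\label{sub:construction}
Let $X_j$ be the connected sum of $s$ copies of $S^r\times S^r$ and $c_j$ copies of $Y$. It is $(r-1)$-connected, it is stably parallelisable away from a point, and $\langle p_{r/2}(X_j),[X_j]\rangle=\mu c_j$.

Let $\alpha_{ji},\alpha'_{ji}\in H_r(X_j)$ be the classes of the two factors of the $i$-th copy of $S^r\times S^r$. Define a surjective homomorphism
\[
h\colon\bigoplus_jH_r(X_j)\longrightarrow H_r(K_\D),\qquad
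h(\alpha_{ji})=\iota_i,\quad h(\alpha'_{ji})=\sum_la^j_{il}\iota_l,
\]
which is zero on the homology of the copies of $Y$.

Up to homotopy, $X_j$ is a wedge of $r$-spheres with one $2r$-cell attached. The attaching map is the sum of $\sum_i[\alpha_{ji},\alpha'_{ji}]$ and of terms carried by the spheres of the copies of $Y$. The map of $r$-skeleta given by $h$ sends it to the attaching map of $\sigma_j$. Hence there are maps
\[
g_j\colon X_j\to K_\D
\]
that induce $h$ on $H_r$ and send $[X_j]$ to $\sigma_j$.

Let $V_0$ be the boundary connected sum of the manifolds $X_j\times D^{n+1-2r}$. Its boundary is
\[
M_0=\#_{j=1}^m\,(X_j\times S^{n-2r}).
\]
We regard each $X_j$ as a submanifold $X_j\times\{\mathrm{pt}\}$ of $M_0$, lying away from the discs used in the connected sums. The complement $U$ of these submanifolds is the connected sum of the manifolds $X_j\times\R^{n-2r}$. It is $(r-1)$-connected, and $H_r(U)=\bigoplus_jH_r(X_j)$.

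By the Hurewicz theorem and general position, a basis of $\ker h$ is represented by disjoint embedded $r$-spheres $S_1,\dots,S_\ell$ in $U$. The bundle $TV_0$ is stably trivial on them, so their normal bundles in $M_0$ are stably trivial. These have rank $n-r>r$, so they are trivial.

\begin{definition}\label{def:M}
Let $V_1$ be obtained from $V_0$ by attaching $(r+1)$-handles along $S_1,\dots,S_\ell$, with any framings. Let $V$ be a boundary connected sum of $V_1$ with copies of $S^3\times D^{n-2}$, formed away from the $X_j$, such that $\chi(V)=0$. We set $M_\D=\partial V$.
\end{definition}

Each copy of $S^3\times D^{n-2}$ lowers the Euler characteristic by one. We will see that $V_1\simeq K_\D$, so exactly $1+s+m$ copies are needed. The manifold $M_\D$ is connected and contains the $X_j$ as disjoint submanifolds with trivial normal bundles.

\subsection{Properties of the manifolds from Definition \ref{def:M}}

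\begin{lemma}\label{lem:tangent}
There is a map $f\colon M_\D\to K_\D$ with $TM_\D\cong f^*\eta_\D$.
\end{lemma}

\begin{proof}
The maps $g_j$ define a map $V_0\simeq\bigvee_jX_j\to K_\D$. Since $\pi_r(K_\D)=H_r(K_\D)$, it is null-homotopic on each $S_i$, so it extends to $g\colon V_1\to K_\D$. The $S_i$ form a basis of $\ker h$, so $g$ is an isomorphism on homology. Both spaces are simply-connected, and therefore $g$ is a homotopy equivalence.

Under $g$, the spheres $\alpha_{11},\dots,\alpha_{1s}$ correspond to the $r$-skeleton of $K_\D$, and $TV_1$ is stably trivial on them. Moreover, $\langle p_{r/2}(V_1),[X_j]\rangle=\mu c_j$. By Lemma \ref{lem:stable}, $TV_1$ is stably isomorphic to $g^*\eta_\D$. Extend $g$ to $V$ by collapsing the new summands. As these are parallelisable, $TV$ is stably isomorphic to $g^*\eta_\D$ as well.

Since $V$ is connected and $\chi(V)=0$, the outward normal field along $\partial V$ extends to a nowhere vanishing vector field on $V$. Its orthogonal complement $\zeta$ has rank $n$, restricts to $TM_\D$ on the boundary, and is stably isomorphic to $g^*\eta_\D$. Now $V$ is homotopy equivalent to the wedge of $K_\D$ with some $3$-spheres, which has dimension $2r<n$. Hence $\zeta\cong g^*\eta_\D$, and we take $f=g|_{M_\D}$.
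\end{proof}

\begin{lemma}\label{lem:kernel}
The homomorphism $\bigoplus_jH_r(X_j)\to H_r(M_\D)$ induced by the inclusions vanishes on $\ker h$.
\end{lemma}

\begin{proof}
The final connected sums play no role, so we work in $\partial V_1$. Let $C\subset M_0$ be the complement of the open attaching regions of the handles. It contains the $X_j$ and is contained in $\partial V_1$. Consider the exact sequence
\[
H_{r+1}(M_0)\longrightarrow H_{r+1}(M_0,C)\longrightarrow H_r(C)\longrightarrow H_r(M_0).
\]
We claim that the last map is injective.

If $n>2r+1$, the spheres $S_i$ have codimension greater than $r+1$, so $H_{r+1}(M_0,C)=0$. If $n=2r+1$, this group is $\Z^\ell$, and the first map records the intersection numbers with the $S_i$. These spheres form a basis of a direct summand of $H_r(M_0)$. By Poincar\'e duality, the first map is then surjective. This proves the claim.

Let $w_i\in\ker h$ be the basis element represented by $S_i$. It is homologous in $M_0$ to a parallel copy of $S_i$ in $\partial C$ given by the framing. By the claim, the same holds in $C$. That parallel copy bounds a disc in $\partial V_1$.
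\end{proof}

\subsection{Proof of Theorem \ref{thm:realisation}}
Lemma \ref{lem:tangent} gives condition (1) of Definition \ref{def:realises} for $M_\D$. For condition (2), let $z_j=[X_j]$. The normal bundle of $X_j$ is trivial, so $\langle p_{r/2}(M_\D),z_j\rangle=\mu c_j$.

A class $e\in H^r(M_\D)$ defines a homomorphism $\bigoplus_jH_r(X_j)\to\Z$. By Lemma \ref{lem:kernel}, this homomorphism equals $\rho(e)\circ h$ for a unique $\rho(e)\in H^r(K_\D)=\Z^s$, and $\rho$ is additive. As $H^r(X_j)=\Hom(H_r(X_j),\Z)$, we get $e|_{X_j}=g_j^*\rho(e)$. Then \eqref{eq:K} gives $\langle e^2,z_j\rangle=2q_j(\rho(e))$.

Finally, let $n>2r+1$. Then $M_0$ and $S^3\times S^{n-3}$ are simply-connected. The surgeries are performed on spheres of dimension at least $2$ and codimension at least $3$, so $M_\D$ is simply-connected too. \qed

\subsection{Proof of Theorem \ref{thm:undecidable}}\label{sub:proofundecidable}
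For later use we allow $P$ to depend on a parameter $t\in\N$. Let $q_j$ and $b_j$ be as in Lemma \ref{lem:system}, and put
\[
\D_t=(\mu q_1,\dots,\mu q_m;\,2\lambda^2b_1,\dots,2\lambda^2b_m).
\]
Let $M$ be any manifold that realises $\D_t$. We show that $\spn(M)\ge n-r$ if and only if $P(t,z)=0$ has an integer solution.

Suppose first that there is a solution. Then $q_j(x)=b_j$ for some $x\in\Z^s$ and all $j$. This $x$ satisfies the hypothesis of Proposition \ref{prop:sections} for $\D_t$. Hence $TM\cong f^*\eta_{\D_t}$ has $n-r$ linearly independent sections.

Conversely, suppose that $TM\cong\xi\oplus\R^{n-r}$. The bundle $\xi$ is orientable because $M$ is, and its Euler class $e$ satisfies $e^2=p_{r/2}(M)$. Evaluating on $z_j$ gives
\[
2\mu q_j(\rho(e))=2\mu\lambda^2b_j.
\]
Thus $y=\rho(e)$ satisfies condition (3) of Lemma \ref{lem:system}, and $P(t,z)=0$ has an integer solution.

It remains to compute a code for one such $M$. A triangulation of $K_{\D_t}$ can be computed from its attaching maps, as in \cite{CKMVW14}. So can a simplicial classifying map for $\eta_{\D_t}$, since $\beta$ is fixed. Each of the required properties of $M$, when it holds, has a finite certificate:
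\begin{itemize}
\item[--] for condition (1) of Definition \ref{def:realises}, a simplicial map $f$ and a simplicial homotopy between the two classifying maps to $\G$, on suitable subdivisions;
\item[--] for condition (2), the classes $z_j$ and the homomorphism $\rho$, since the identities need only be checked on generators of $H^r(M)$ and their pairwise sums;
\item[--] for simple connectivity, null-homotopies of generators of $\pi_1(M)$.
\end{itemize}
We run through all codes and all possible certificates, asking for the last one only if $n>2r+1$. By Theorem \ref{thm:realisation}, this process stops. \qed

\section{Decidability in the remaining cases}\label{sec:decidable}

We now drop the standing assumptions on $r$. Until Subsection \ref{sub:proofdecidable}, we only suppose that $1\le r<n$.

A bundle of rank $n$ has $n-r$ linearly independent sections if and only if its classifying map lifts along $BO(r)\to BO(n)$. We model this map by a Kan fibration $E\to B$, where $B$ is the singular simplicial set of $BO(n)$. We will show that lifting to $E$ amounts to solving explicit equations in integer cochains, subject to congruences modulo a fixed number.

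\subsection{A family of approximations}
Let $\Z^w$ be the orientation local system on $B$. We work with normalised cochains. Choose cocycles $p_i\in Z^{4i}(B;\Z)$ that represent the Pontryagin classes. If $n$ is even, choose also a cocycle $\varepsilon\in Z^n(B;\Z^w)$ that represents the twisted Euler class.

\begin{definition}\label{def:solution}
Let $\tau\colon X\to B$ be a simplicial map. A \emph{solution} over $\tau$ consists of:
\begin{enumerate}
\item for each integer $i$ with $r/2<i<n/2$, an integral cochain $t_i$ with $\delta t_i=\tau^*p_i$;
\item if $n$ is even, a cochain $v$ with coefficients in $\tau^*\Z^w$ and $\delta v=\tau^*\varepsilon$;
\item if $r$ is even, a cocycle $e\in Z^r(X;\tau^*\Z^w)$ and an integral cochain $u$ with
\begin{equation}\label{eq:quadratic}
\delta u=\tau^*p_{r/2}-e\smile e.
\end{equation}
\end{enumerate}
Let $R$ be the simplicial set whose $q$-simplices are the maps $\Delta^q\to B$ together with a solution. For $N\ge1$, define solutions modulo $N$ and the simplicial set $R_N$ in the same way, with all coefficients reduced modulo $N$.
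\end{definition}

The lifts of $\tau$ to $R$ are exactly the solutions over $\tau$, and likewise for $R_N$. Adding the cochains one at a time, with $e$ before $u$, exhibits $R\to B$ as a tower of Kan fibrations whose fibres have the form $K(\Z,d)$ with $d\ge1$. The corresponding tower for $R_N$ has fibres $K(\Z/N,d)$. Reduction gives compatible maps $R\to R_{N'}\to R_N$ whenever $N$ divides $N'$.

Over $E$, the universal bundle splits as $\xi\oplus\R^{n-r}$. Its Euler class vanishes, and so do its classes $p_i$ for $2i>r$. If $r$ is even, $p_{r/2}$ is the square of the twisted Euler class of $\xi$. Hence there is a solution over $E\to B$ in which $e$, when present, represents that Euler class. It defines a map $\varphi\colon E\to R$ over $B$.

\begin{lemma}\label{lem:finite}
The homotopy fibre $\Phi$ of $\varphi$ is connected, and all its homotopy groups are finite and abelian. The maps $E\to R\to B$ are isomorphisms on fundamental groups.
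\end{lemma}

\begin{proof}
Pull everything back to the double cover $BSO(n)$ of $B$. This gives a map $BSO(r)\to\widetilde R$ with the same homotopy fibre $\Phi$.

For $l\ge1$, let $\Pi_l$ be the product of the spaces $K(\Z,4i)$ for $0<i<l/2$, with one more factor $K(\Z,l)$ if $l$ is even. The Pontryagin and Euler classes define a rational equivalence $BSO(l)\to\Pi_l$, which is surjective on $\pi_2$. Its homotopy fibre is therefore simply-connected and has finite homotopy groups.

Consider the map $\Pi_r\to\Pi_n$ that keeps the coordinates $p_i$ with $i<r/2$, sets $p_{r/2}=e^2$ if $r$ is even, and sets all other coordinates to zero. By Definition \ref{def:solution}, $\widetilde R$ is the homotopy pullback of this map along $BSO(n)\to\Pi_n$. Thus $\widetilde R$ is simply-connected, its homotopy groups are finitely generated, and $\widetilde R\to\Pi_r$ is a rational equivalence.

The composite $BSO(r)\to\widetilde R\to\Pi_r$ is the rational equivalence above for $l=r$. So $BSO(r)\to\widetilde R$ is a rational equivalence of simply-connected spaces of finite type, and all the assertions follow.
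\end{proof}

\subsection{Descent to a finite level}
We consider inverse systems $\{T_N\}$ over $B$, indexed by the multiples of some integer and ordered by divisibility. A compatible family of maps $T\to T_N$ over $B$ will be called \emph{good} if
\[
\colim_NH^*(T_N;A)\longrightarrow H^*(T;A)
\]
is an isomorphism for every local system $A$ of finite abelian groups on $B$.

\begin{lemma}\label{lem:good}
Let $T\to T_N$ be good. Let $T'\to T$ and $T'_N\to T_N$ be compatible fibrations, with induced maps on fibres $F\to F_N$. Assume that these are either the reductions $K(\Z,d)\to K(\Z/N,d)$, or the identity of $K(A',d)$ for a finite abelian group $A'$. Assume also that the local systems $\pi_d(F)$ and $\pi_d(F_N)$ are compatibly pulled back from $B$. Then $T'\to T'_N$ is good.
\end{lemma}

\begin{proof}
We first check that
\begin{equation}\label{eq:fibres}
\colim_NH^b(F_N;A)\cong H^b(F;A)
\end{equation}
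for every finite abelian group $A$. This is trivial in the second case. In the first, the homotopy fibre of $F\to F_N$ is $K(N\Z,d)$, and the transition maps between these fibres are the self-maps of $K(\Z,d)$ given by multiplication. For a prime $p$ and $b>0$, the group $H_b(K(\Z,d);\Z/p)$ is finite, and its colimit under all multiplications is $H_b(K(\Q,d);\Z/p)=0$. So some multiplication induces zero on it, and hence on its dual. By induction on the order of $A$, we get $\colim_NH^b(K(N\Z,d);A)=0$ for $b>0$. The Serre spectral sequences of the maps $F\to F_N$ now give \eqref{eq:fibres}.

All the groups $H^b(F_N;A)$ and $H^b(F;A)$ are finite. Thus \eqref{eq:fibres} says that $H^b(F_N;A)\to H^b(F;A)$ is surjective for sufficiently divisible $N$, and that its kernel is killed by a single transition map. Together with the goodness of $T\to T_N$, this yields
\[
\colim_NH^a\big(T_N;H^b(F_N;A)\big)\cong\colim_NH^a\big(T;H^b(F_N;A)\big)\cong H^a\big(T;H^b(F;A)\big).
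\]
We conclude by comparing the Serre spectral sequences of $T'_N\to T_N$ and $T'\to T$.
\end{proof}

\begin{proposition}\label{prop:descent}
There are an integer $N$ and a Kan fibration $W\to R_N$, depending only on $n$ and $r$, with the following properties.
\begin{enumerate}
\item Only finitely many simplices of $W$ lie over each simplex of $B$.
\item Let $\tau\colon X\to B$ with $\dim X\le n$. The bundle classified by $\tau$ has $n-r$ linearly independent sections if and only if there is a solution over $\tau$ whose reduction $X\to R_N$ lifts to $W$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the Moore--Postnikov tower
\[
E\longrightarrow T^n\longrightarrow\cdots\longrightarrow T^1\longrightarrow T^0=R
\]
of $\varphi$. By Lemma \ref{lem:finite}, every stage has the same fundamental group as $B$, and $T^j\to T^{j-1}$ has fibre $K(A_j,j)$, where $A_j=\pi_j(\Phi)$ is a finite local system pulled back from $B$. This fibration is classified by an element of $H^{j+1}(T^{j-1};A_j)$. For any cocycle $\kappa_j$ in that class, we may take the simplices of $T^j$ to be the pairs $(y,a)$, where $y\colon\Delta^q\to T^{j-1}$ and $a$ is a $j$-cochain on $\Delta^q$ with $\delta a=y^*\kappa_j$.

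We construct inductively fibrations $T^j_N\to R_N$, for all sufficiently divisible $N$, such that $T^j=R\times_{R_N}T^j_N$ and $T^j\to T^j_N$ is good. For $j=0$ we take $T^0_N=R_N$. This family is good by repeated use of Lemma \ref{lem:good}, starting from the constant system $B$.

Suppose that stage $j-1$ has been constructed. By goodness, we can choose $\kappa_j$ to be the pullback of a cocycle on $T^{j-1}_{N_0}$ for some $N_0$. For each multiple $N$ of $N_0$, this cocycle defines $T^j_N\to T^{j-1}_N$ by the same formula as above. Then $T^j=R\times_{R_N}T^j_N$, and the new family is good by Lemma \ref{lem:good}.

Fix an $N$ for which $T^n_N$ is defined, and let $W=T^n_N$. A simplex of $W$ consists of a simplex of $B$ and finitely many cochains on it with finite coefficients. This proves (1).

The homotopy fibre of $E\to T^n$ is $n$-connected, and both spaces are Kan fibrations over $B$. Hence $\tau$ lifts to $E$ if and only if it lifts to $T^n=R\times_{R_N}W$. This proves (2).
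\end{proof}

\subsection{Proof of Theorem \ref{thm:decidable}}\label{sub:proofdecidable}
A manifold is parallelisable if and only if it is orientable and has span at least $n-1$. So the case $r=0$ reduces to the case $r=1$, or is trivial if $n=1$. We may thus assume that $1\le r<n$.

Let $N$ and $W$ be as in Proposition \ref{prop:descent}, and pull $W\to R_N$ back along the map $\G\to B$ that classifies the tautological bundle. The $n$-skeleta of these pullbacks are finite simplicial sets. They depend only on $n$ and $r$, and so do $N$ and the restrictions to $\G$ of $\Z^w$, $p_i$ and $\varepsilon$. We include these finite data in the algorithm.

Given $M$, compute a triangulation $X$ and a classifying map $\tau\colon X\to\G$. List the finitely many lifts of $\tau$ to $W$, and record the solutions modulo $N$ that they determine. By Proposition \ref{prop:descent}, $\spn(M)\ge k$ if and only if one of these is the reduction of a solution. So it is enough to decide whether a given solution modulo $N$ is such a reduction.

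Conditions (1) and (2) of Definition \ref{def:solution}, with $t_i$ and $v$ prescribed modulo $N$, are systems of linear Diophantine equations. Their solvability is decidable. This finishes the proof for odd $r$.

Let $r$ be even. We must also treat condition (3), with $e$ and $u$ prescribed modulo $N$. By linear algebra we decide whether there is a cocycle $e_0$ with the prescribed reduction. If there is one, all such cocycles have the form
\[
e=e_0+N(y_1e_1+\dots+y_de_d),\qquad y\in\Z^d,
\]
where $e_1,\dots,e_d$ is a basis of $Z^r(X;\tau^*\Z^w)$. Choose an integral cochain $u_0$ with the prescribed reduction. Equation \eqref{eq:quadratic} has a solution $u\equiv u_0 \pmod N$ if and only if the cocycle
\[
\tau^*p_{r/2}-e\smile e-\delta u_0
\]
vanishes in the group
\[
Z^{2r}(X;\Z)\big/N\,\delta C^{2r-1}(X;\Z).
\]
This group is finitely generated of rank $b_{2r}(M)$, and we can compute a decomposition of it into cyclic groups. Our condition thereby becomes a finite set of polynomial congruences in $y$, together with $b_{2r}(M)$ polynomial equations of degree at most two.

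The congruences hold on a computable union of cosets of $D\Z^d$, for some $D\ge1$. On each of these finitely many cosets, substitute $y=y_0+Dy'$. If $b_{2r}(M)\le1$, at most one equation of degree at most two in $y'$ remains. By a theorem of Siegel \cite{Sie72}, it is decidable whether a single such equation, in any number of variables, has an integer solution. \qed

\subsection{Proof of Theorem \ref{thm:main}}
The undecidable cases follow from Theorem \ref{thm:undecidable}, since no algorithm decides whether an integer polynomial has an integer zero \cite{Mat93}.

In every other case, Theorem \ref{thm:decidable} applies. Indeed, either $r$ is odd, or $r=0$, or $2r\ge n$, or $M$ is simply-connected and $2r=n-1$. In the second and third cases $b_{2r}(M)\le1$ because $M$ is connected. In the last one, $b_{2r}(M)=b_1(M)=0$. \qed

\subsection{Proof of Corollary \ref{cor:span}}
In a fixed dimension, the span is computable exactly when each of the conditions $\spn(M)\ge k$ is decidable. An even $r$ with $0<2r<n$ exists if and only if $n\ge5$, and one with $0<2r<n-1$ exists if and only if $n\ge6$. This proves the first two assertions.

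For the last one, let $k_0$ be the largest $k\ge0$ such that $n-k$ is odd and $\spn(M)\ge k$, and let $k_0=0$ if there is none. It is computable by Theorem \ref{thm:decidable}, and $\spn(M)\in\{k_0,k_0+1\}$. \qed

\subsection{Proof of Corollary \ref{cor:homotopy}}\label{sub:homotopy}
Let $n=6$ and $r=2$. We show that the homotopy type of $M=M_\D$ does not depend on the numbers $c_j$. We use the following result of Wall \cite{Wal66}; see also \cite{OkoVan95}. Two closed oriented simply-connected spin $6$-manifolds with torsion-free homology are homotopy equivalent if they have the same $b_3$ and there is an isomorphism between their groups $H^2$ that preserves the triple cup product and, modulo $48$, the pairing with $p_1$.

The manifold $M=\partial V$ is simply-connected, and it is spin by Lemma \ref{lem:tangent}. Recall that $V$ is homotopy equivalent to a wedge of $K_\D$ with $3$-spheres. The classes $[X_j]\in H_4(M)$ map to a basis of $H_4(V)$. Hence $H_4(M)\to H_4(V)$ is surjective and $H^4(V)\to H^4(M)$ is injective. Lefschetz duality then gives exact sequences
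\begin{gather*}
0\to H^2(V)\to H^2(M)\to H_4(V)\to0,\\
0\to H^4(V)\to H^4(M)\to H_2(V)\to0.
\end{gather*}
The second shows that $H_2(M)\cong H^4(M)$ is free, so $M$ has torsion-free homology. The first shows that $H^2(M)$ is the direct sum of $H^2(V)=\Z^s$ and the free abelian group on the Poincar\'e duals $\gamma_j$ of the $X_j$.

The $X_j$ are disjoint and have trivial normal bundles, so $\gamma_j\gamma_l=0$ for all $j$ and $l$. Classes of degree $6$ that extend over $V$ vanish on $[M]$. Therefore, for $x\in\Z^s$ and $\omega=x+\sum_jw_j\gamma_j$,
\begin{equation}\label{eq:cubic}
\langle\omega^3,[M]\rangle=6\sum_jw_jq_j(x),\qquad
\langle p_1(M)\,\omega,[M]\rangle=48\sum_jw_jc_j.
\end{equation}
Here we have used that $\mu=48$ for the K3 surface. Finally, $\chi(M)=2\chi(V)=0$ determines $b_3(M)$. By Wall's result, $M$ is homotopy equivalent to the manifold $L$ obtained from the same forms with all $c_j=0$. This manifold is parallelisable by Lemma \ref{lem:tangent}.

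Now choose $P(t,z)$ such that the set of those $t\in\N$ for which $P(t,z)=0$ has an integer solution is not recursive \cite{Mat93}. The data $\D_t$ from Subsection \ref{sub:proofundecidable} all have the same quadratic forms. So they are realised by manifolds homotopy equivalent to one and the same $L$. A homotopy equivalence to $L$ also has a finite certificate, and we add it to the list in that subsection. This computes from $t$ a manifold $M_t\simeq L$ such that $\spn(M_t)\ge4$ if and only if $P(t,z)=0$ has an integer solution. \qed

\section{Example}\label{sec:example}

We carry out the construction of Subsection \ref{sub:construction} for one equation, with $n=6$ and $r=2$. The manifold $Y$ is the K3 surface with its orientation reversed, and $\mu=48$. Since $\pi_3BSO(2)=0$, the tangent bundle of $S^2$ already satisfies Lemma \ref{lem:theta}, so we may take $\lambda=2$.

For an integer $d\ge2$, consider the datum
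\[
\D=(q;1),\qquad q(x,y)=6(dy^2-x^2).
\]
Then $X_1=(S^2\times S^2)\#(S^2\times S^2)\#Y$ has second Betti number $26$, and $\ker h$ has rank $24$. The manifold $M(d)=M_\D$ is obtained from $X_1\times S^2$ by $24$ surgeries on $2$-spheres, followed by a connected sum with four copies of $S^3\times S^3$. It is simply-connected and spin, with $b_2=3$ and $b_3=8$. By \eqref{eq:cubic}, its cubic form is $36w(dy^2-x^2)$ and its first Pontryagin class is the linear form $48w$.

The span of $M(d)$ is at most $4$, because $p_1$ is rationally non-zero. It is also at least $3$. Indeed, every multiple of $4$ is the Pontryagin number of a bundle of rank $3$ over $S^4$, so $\beta$ has three linearly independent sections.

The equation in Proposition \ref{prop:sections} reads $8q(x,y)=48$, that is,
\begin{equation}\label{eq:pell}
x^2-dy^2=-1.
\end{equation}
Conversely, suppose that $TM(d)\cong\xi\oplus\R^4$. The Euler class $e$ of $\xi$ is divisible by $2$, as $M(d)$ is spin. Evaluating $e^2=p_1$ on $[X_1]$ shows that $\rho(e)/2$ solves \eqref{eq:pell}. Hence
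\[
\spn M(d)=
\begin{cases}
4,&\text{if \eqref{eq:pell} has an integer solution,}\\
3,&\text{otherwise.}
\end{cases}
\]

For instance, $\spn M(2)=4$ and $\spn M(3)=3$. Also $\spn M(61)=4$, the smallest solution being $(29718,3805)$.

For $d=34$, equation \eqref{eq:pell} has the rational solutions $(5/3,1/3)$ and $(3/5,1/5)$. It is therefore solvable over $\Q$ and modulo every positive integer. It has no integer solution, because the continued fraction $\sqrt{34}=[5;\overline{1,4,1,10}]$ has even period. Thus $\spn M(34)=3$.

\end{document}
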